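\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CPb{\overline{{\mathbb C}P^2}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title{Exotic planes from the adjunction inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf showed that exotic planes in $\R^4$ realize every value of the kinkiness and genus at infinity, and that uncountably many of them are generated by unknots. We give short proofs of both statements, with the adjunction inequality for Stein domains as the only smooth obstruction. In the first, Whitehead doubling replaces nested families of Casson handles. In the second, a real number read from cyclic covers replaces exotic $\R^4$ theory and end-periodic gauge theory. As a by-product, every value of the genus at infinity is realized by uncountably many exotic planes.
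\end{abstract}
\maketitle

\section{Introduction}

In dimension 4, a plane can be knotted in a way that homeomorphisms do not see. A smooth, properly embedded plane $P\subset\R^4$ is {\em topologically standard} if $(\R^4,P)$ is homeomorphic to $(\R^4,\R^2)$, and {\em exotic} if, in addition, the two pairs are not diffeomorphic. Removing an open disk from $P$ leaves a half-open {\em annulus}, well-defined up to isotopy, to which the same words apply. Gompf \cite{G} studied these objects systematically, measuring a plane by the difficulty of closing it up near infinity.

\begin{de}
Let $B\subset\R^4\subset S^4$ be a smooth, compact 4-ball. A {\em closure of $P$ outside $B$} is a closed, connected, oriented, generically immersed surface $\Sigma\subset S^4$ that agrees with $P$ in $B$. The {\em genus at infinity} $g^\infty(P)$ is the supremum over $B$ of the least genus of an embedded closure. The {\em kinkiness at infinity} is $\kappa^\infty=(\kappa_+^\infty,\kappa_-^\infty)$, where $\kappa^\infty_\pm(P)$ is the supremum over $B$ of the least number of double points of sign $\pm$ in a closure of genus 0. The plane is {\em generated by unknots} if outside every $B$ it has a closure that is an unknotted sphere. In that case $g^\infty$ and $\kappa^\infty_\pm$ vanish.
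\end{de}

\noindent The definitions in \cite{G} instead replace a subdisk of $P\cup\{\infty\}$ inside a small neighborhood $V$ of $\infty$. They are equivalent to ours: take $V=S^4-B$ in one direction, and in the other let $B$ contain both $S^4-V$ and a disk of $P$ containing $P-V$. Our purpose is to reprove the main realization theorem of \cite{G}, together with the uncountable family on which its vanishing case rests there.

\begin{thm}[{\cite[Theorems~1.3 and 1.5(a)]{G}}]\label{main}
(a) For all $m,n\in\Z^{\ge0}\cup\{\infty\}$, there is an exotic plane with $\kappa^\infty=(m,n)$ and $g^\infty=\max\{m,n\}$.

(b) There are uncountably many exotic planes that are generated by unknots and whose annuli are exotic and pairwise nonisotopic.
\end{thm}

For $(m,n)\ne(0,0)$, Gompf punctures a sphere in $S^4$ at its only nonsmooth point. To bound the invariants from above, he goes inside Freedman's reimbedding construction and surrounds that point by a nest of Casson handles with prescribed first stages. We begin with the same kind of punctured sphere, but need no control of its singularity. We pass to the Whitehead double of the plane, which can be closed up with a single double point however complicated its companion is. End sums then give all other values. For the lower bound we use Bi\v zaca's observation \cite{B} that finite Casson towers embed in the 4-ball along iterated doubles of the trefoil, which are not slice by Rudolph \cite{R}.

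The larger saving is in the case $(0,0)$ and in (b). Gompf recognizes the double branched covers of his planes as small exotic $\R^4$'s. This requires the failure of the smooth h-Cobordism Theorem, the examples of Bi\v zaca--Gompf \cite{BG}, the end-periodic gauge theory of DeMichelis--Freedman \cite{DF}, and equivariant Kirby calculus. More recently, Teng \cite{T} detected an exotic plane with Khovanov homology, and Eli \cite{Eli} distinguished three related planes with end Floer homology. To our knowledge, those methods have not produced uncountable families. We construct a plane $P_\theta$ for each $\theta\in(0,\frac12]$, attach a 2-handle to each cyclic cover of its exterior, and ask whether a certain curve bounds a disk. For some covers and framings the disk is visible, for others the adjunction inequality forbids it, and the threshold is $\theta$. The same argument answers the first part of \cite[Problems~6.8(a)]{G}:

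\begin{cor}\label{all}
Every value of $g^\infty$ is realized by uncountably many exotic planes.
\end{cor}

Several ingredients have precedents. Gadgil \cite{Ga} combined a symplectic filling of the boundary of a slice disk complement with Stein Casson handles. Gompf \cite{MinGen} applied the adjunction inequality in covering spaces. DeMichelis and Freedman obtained uncountability by working relative to a compact subset, as we will. Our stacks of blocks are relatives of the generalized Casson handles in \cite{Eli}.

Section~\ref{Tools} states the results that we quote, none of which concerns exotic planes. Section~\ref{Doubles} proves (a) for $(m,n)\ne(0,0)$. Section~\ref{Unknots} proves the remaining case, then (b) and the corollary. Section~\ref{Questions} lists two questions. Manifolds are oriented, and smooth unless we say otherwise, and codimension-0 embeddings preserve orientation. For surfaces in $\R^4$, pairwise diffeomorphism amounts to ambient isotopy, and the same holds topologically by \cite{Q}. We freely use the disk theorem, that any two embeddings of a ball (or standard ball pair) in a connected manifold (or pair) are ambiently isotopic.

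\section{Basic tools}\label{Tools}

\subsection{Gluing along knots}
All knots in boundaries of 4-manifolds will be framed, and $X[\gamma]$ denotes $X$ with a 2-handle attached along $\gamma$. A knot is {\em trivial} if it is a 0-framed unknot in a 3-ball. A {\em generator} of $S^1\times B^3$ is a knot $S^1\times\{\mathrm{pt}\}$ in its boundary, with the product framing. To {\em glue} $\gamma\subset\partial X$ to $\gamma'\subset\partial X'$ is to identify tubular neighborhoods of the knots, reversing orientation and matching framings. Equivalently, we form $(X\natural X')[\gamma\#\gamma']$. Two cases are immediate:
\begin{itemize}
\item[(G1)] If $\gamma'$ is trivial, the result is $X[\gamma]\natural X'$.
\item[(G2)] If $\gamma$ is a generator of $X=S^1\times B^3$, then $X$ is a collar on the gluing region, so the result is $X'$. A knot in the complementary solid torus of $\partial X$ becomes the corresponding satellite of $\gamma'$.
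\end{itemize}

\subsection{Stein domains}
For a framed Legendrian knot $\gamma$ in the boundary of a Stein domain, let $e(\gamma)\in\Z$ be the contact framing minus the given framing. We use the following standard facts; see \cite{Stein} or \cite[Chapter~11]{GS}.
\begin{itemize}
\item[(S1)] Boundary sums and finite covers of Stein domains are Stein. So is the result of attaching 2-handles along a Legendrian link whose components have $e\ge1$ (Eliashberg \cite{E}).
\item[(S2)] Two Legendrian knots have a Legendrian band sum along any given arc, and $e(\gamma\#\gamma')=e(\gamma)+e(\gamma')+1$. Hence gluing Stein domains along knots with $e(\gamma)+e(\gamma')\ge0$ gives a Stein domain, with the contact structures unchanged away from the knots.
\item[(S3)] Let $\Wh(\gamma)$ be the positive Whitehead double of $\gamma$, untwisted relative to the given framing, and framed by its obvious genus-1 surface. If $e(\gamma)\ge0$, then $\Wh(\gamma)$ has a Legendrian representative near $\gamma$ with $e=1$ \cite{AM}.
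\end{itemize}

\begin{thm}[Adjunction]\label{adj}
Let $X$ be a Stein domain.

(a) If a closed, connected, generically immersed surface $\Sigma\subset X$ has genus $g$, has $k$ positive double points, and is not nullhomologous, then $2(g+k)-2\ge[\Sigma]^2$.

(b) In $X$ or any blowup of $X$, an embedded sphere of square 0 has intersection number 0 with every homology class.
\end{thm}

\noindent For (a) see \cite[Theorem~2.3]{MinGen}, which follows Nemirovski. Part (b) holds because $X$, and hence each blowup, embeds in a closed K\"ahler surface with $b_+>1$ \cite{LM}, where spheres of square 0 are torsion \cite[Lemma~5.1]{FS}.

\subsection{Casson towers}\label{Towers}
Let $T_r$ be $S^1\times B^3$ with two knots in its boundary: a generator $b$, and the $r$-fold double $c=\Wh^r(b')$ of a parallel generator $b'$. Then $T_r[b]=B^4$, and $c$ is trivial in its boundary. In the standard Stein structure we can take $e(b)=0$ and $e(c)=1$. The manifold $T_1$ is the kinky handle with one double point and attaching circle $c$. By (G2), gluing $b\subset\partial T_r$ to $c\subset\partial T_s$ gives $T_{r+s}$. Thus $\bigcup T_r$, with all boundary removed except a neighborhood of $c$, is a Casson handle $CH$.

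\begin{thm}[{Freedman \cite[Theorem~1.1 and its Addendum~A]{F}}]
There is a homeomorphism $D^2\times\R^2\to CH$, restricting on the boundary to the framed neighborhood of $c$, for which the image $\Delta$ of $D^2\times\{0\}$ is smooth except at one interior point $p$.
\end{thm}

\noindent We use only this statement, and nothing from its proof. From now on, fix $r$ so large that the compact topological 2-handle $D^2\times D^2$ lies in $T_r$ and meets $\partial T_r$ only near $c$.

We also quote two facts from Freedman--Quinn \cite[11.7A and 9.3]{FQ}. A locally flat 2-sphere in $S^4$ with knot group $\Z$ is topologically unknotted, and normal bundles of locally flat surfaces in 4-manifolds are unique up to ambient isotopy. The latter implies:
\begin{itemize}
\item[(T)] If a smooth plane is topologically standard, then a thin, closed tubular neighborhood $\R^2\times D^2\to\R^4$ of it extends to a homeomorphism $\R^2\times\R^2\to\R^4$.
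\end{itemize}

\subsection{Monotone unions}
By the disk theorem, an open 4-manifold in which every compact set lies in a smooth ball is diffeomorphic to $\R^4$. Brown's argument \cite{Br} gives a topological version for pairs. A {\em chart} of a pair $(M,P)$ is an open topological embedding $\phi\colon\R^4\to M$ with $\phi^{-1}(P)=\R^2$.

\begin{prop}\label{union}
If every compact subset of a 4-manifold $M$ lies in a chart of $(M,P)$, then $(M,P)$ is homeomorphic to $(\R^4,\R^2)$.
\end{prop}

\begin{proof}
Let $\phi$ be a chart, $D$ a round ball about 0, and $C\subset M$ compact. Choose a chart $\psi$ containing $C'=C\cup\phi(2D)$ with $\psi(0)=\phi(0)$, and $\psi$-round balls $A\subset\inter A'$ about this point inside $\phi(D)$. Let $u$ shrink $\phi(D)$ into $A$, radially in $\phi$ and with support in $\phi(2D)$. Let $v$ stretch $A'$ over $C'$, radially in $\psi$, fixing $A$ and with compact support. Both are homeomorphisms of $(M,P)$. The chart $u^{-1}vu\phi$ agrees with $\phi$ on $D$ and contains $C$. Repeating this with ever larger $D$ and $C$ gives charts that converge to a surjective one.
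\end{proof}

\section{Doubled planes}\label{Doubles}

\subsection{A single double point}\label{Single}
In the ball $T_r[b]$, the disk $\Delta$ is bounded by an unknot. The fundamental group of its complement is generated by loops in $T_r-\Delta$. Since $\pi_1(CH-\Delta)\cong\Z$, a commutator of such loops dies in some $T_s-\Delta$, and $T_s\subset T_s[b]=T_r[b]$ by (G1). So the group is abelian, hence $\Z$. Add a second 4-ball containing an unknotted disk bounded by $c$. We obtain a sphere in $S^4$ with knot group $\Z$, which is therefore topologically unknotted. Deleting $p$ leaves a smooth, topologically standard plane in $\R^4=S^4-\{p\}$.

Let $\varphi\colon\R^2\times D^2\to\R^4$ be a thin, closed tubular neighborhood of this plane. We arrange that it maps $D^2\times D^2$ into the second ball, and maps the rest, written in polar coordinates as $[1,\infty)\times S^1\times D^2$, into $T_r$. Let $Q\subset S^1\times D^2$ be the Whitehead curve with $\varphi(Q)=\Wh(c)$. It is an unknot in $\partial(D^2\times D^2)$. Thus, the union of $[1,\infty)\times Q$ with an unknotted disk in $D^2\times D^2$ is a smoothly standard plane $\Pi$ in $\R^2\times\R^2$. Define
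$$P_+=\varphi(\Pi),$$
and let $P_-$ be its mirror image. These planes are smooth, and topologically standard by (T).

\begin{prop}\label{bounds}
(a) Outside every ball, $P_+$ has a closure that is a sphere with one double point.

(b) There is a ball $B_+\subset\R^4$ with the following property. Let $\Sigma\subset S^4$ be closed, connected and generically immersed, with genus $g$ and $k$ positive double points. If $(S^4,\Sigma)$ contains $m$ disjoint copies of $(B_+,B_+\cap P_+)$, then $g+k\ge m$.
\end{prop}

\begin{proof}
For large $t$, the set $\varphi([t,\infty)\times S^1\times D^2)$ misses the given ball. Cut off $\Pi$ at radius $t$, undo the clasp of $Q$ by one crossing change, and cap the result by a disk. This proves (a).

For (b), the annulus $A=\varphi([1,\infty)\times Q)$ lies in $T_r$. Let $V\subset\inter T_r$ be a small ball about $p$ with boundary transverse to $A$, and put $B_+=S^4-\inter V$. Now embed $T_r$ in a different ball $X$, by gluing $b$ to a 0-framed right-handed trefoil in $\partial B^4$. By (G2), the knot $\partial A\subset\partial X$ is the $(r+1)$-fold double $J$ of the trefoil. The trefoil has a Legendrian representative with $e=1$, so $J$ does too by (S3).

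Replace each copy of $(B_+,B_+\cap P_+)$ by $(X-\inter V,A-\inter V)$. The effect on the abstract surface $\Sigma$ is to remove $m$ disks, and the effect on $S^4$ is to remove $m$ balls. Each new boundary sphere meets the surface in $J$. Drill out $m-1$ arcs in the surface that connect these spheres and avoid the double points. We obtain a surface in $B^4$ with the same $g$ and $k$, bounded by a sum of $m$ copies of $J$. This sum has $e=2m-1$ by (S2), so attaching a 2-handle to it with framing $2m-2$ gives a Stein domain. The surface closes up to a generator of $H_2$ with square $2m-2$, and Theorem~\ref{adj}(a) gives $g+k\ge m$.
\end{proof}

In particular, the double point in (a) is positive when the ball contains $B_+$.

\subsection{End sums}\label{Sums}
Let $P$ be a topologically standard plane. A closed tubular neighborhood in $(\R^4,P)$ of a proper ray in $P$ is a standard half-space pair. Removing the interiors of two disjoint such neighborhoods leaves a pair that we call a {\em slab} of $P$. Its interior is diffeomorphic to $(\R^4,P)$. Its ambient manifold is diffeomorphic to $\R^3\times I$, since rays in $\R^4$ are unknotted. As a pair it is homeomorphic to $(\R^3,\R)\times I$, by (T). To form the {\em end sum} of countably many planes, glue their slabs in a row and delete any remaining boundary. The result is again a topologically standard plane in the standard $\R^4$.

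\begin{proof}[Proof of Theorem~\ref{main}(a) for $(m,n)\ne(0,0)$]
Let $P$ be the end sum of $m$ copies of $P_+$ and $n$ copies of $P_-$. For each finite $m'\le m$, a large ball contains $m'$ disjoint copies of $(B_+,B_+\cap P_+)$. Proposition~\ref{bounds}(b) and its mirror image give $\kappa_+^\infty\ge m$, $\kappa_-^\infty\ge n$ and $g^\infty\ge\max\{m,n\}$. In particular, $P$ is exotic.

For the reverse inequalities, note that a ball $B$ meets only finitely many slabs $L_i$, which are consecutive. Regard $L_i$ as lying in its own $(\R^4,P_\pm)$. In the two deleted half-spaces, choose standard half-ball pairs whose flat faces contain $B\cap\partial L_i$ and match those of the neighboring slabs. Let $\Sigma_i$ be a closure of $P_\pm$ with one double point, of sign $\pm$, outside a ball containing $B\cap L_i$ and these half-balls. Use the half-balls to form the connected sum of the pairs $(S^4,\Sigma_i)$. The result contains $(B,B\cap P)$, so by the disk theorem it gives a closure of $P$ outside $B$. This closure is a sphere with at most $m$ positive and $n$ negative double points.

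Finally, given a ball $B_0$, choose $B$ to contain $B_0$ and a disk of $P$ containing $B_0\cap P$. The double points then lie on the complementary disk of the sphere, which misses $B_0$. Tube together double points of opposite sign along arcs in that disk, and smooth the remaining ones. This gives an embedded closure outside $B_0$ of genus at most $\max\{m,n\}$.
\end{proof}

\section{Planes generated by unknots}\label{Unknots}

\subsection{An obstruction to embedding a 2-handle}
Let $Z$ be the product of a trefoil exterior with $I$. This is the exterior of the slice disk $(\text{knotted arc})\times I$ in $B^3\times I$, so $Z[\mu]=B^4$ for a framed meridian $\mu$. The boundary of $Z$ is the double of the trefoil exterior. It is Seifert fibered over $S^2$ with invariants $\frac12,\frac13,-\frac12,-\frac13$. It therefore bounds the star-shaped plumbing $W$ of spheres with central weight $-2$ and legs $(-2)$, $(-3)$, $(-2)$, $(-2,-2)$. This plumbing is simply connected, and it is Stein since all weights are at most $-2$.

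\begin{prop}\label{obstruct}
The manifold $W[\mu]$ does not embed in the interior of a Stein domain, or of a blowup of one.
\end{prop}

\begin{proof}
Suppose it does. The cocore of the 2-handle is bounded by a slice knot in $\partial W[\mu]=\partial Z[\mu]=S^3$. Cap it with a slice disk in an outer collar of this boundary. The resulting sphere has square 0, since the handle and collar also embed in a 4-ball. It has intersection number $\pm1$ with the union of the core of the handle and a surface in $W$ bounded by $\mu$. This contradicts Theorem~\ref{adj}(b).
\end{proof}

\subsection{The planes}
Let $F$ be a punctured torus and $H=F\times D^2$. Put $c=\partial F\times\{0\}$, with the product framing. Let $a$ and $b$ be the two standard curves of $F$, placed in different pages $F\times\{z\}$, $z\in\partial D^2$, and framed by these pages. In the usual diagram of $H$, the curve $c$ and two dotted circles form the Borromean rings, and $a,b$ are 0-framed meridians of the dotted circles. Thus $H[a]=S^1\times B^3$, with $b$ a generator and $c$ trivial in a ball missing $b$. The same holds with $a$ and $b$ exchanged.

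As a Stein domain, $H$ is the cotangent disk bundle of a flat torus with its 2-handle removed. Then $c$ is the attaching circle of that handle, so $e(c)=1$. The curves $a$ and $b$ are conormal lifts of closed geodesics, so $e(a)=e(b)=0$.

Our building block $N$ is obtained by gluing $a\subset\partial H$ to the attaching circle of $T_r$. We keep the names $b,c$ for the curves of $H$, and write $d$ for the generator of $T_r$. From (G1), (G2), (S2) and Section~\ref{Towers} we get:
\begin{itemize}
\item[(N1)] $N$ is a boundary sum of two copies of $S^1\times B^3$, with generators $b$ and $d$, and $c$ is nullhomologous.
\item[(N2)] Each of $N[b]$ and $N[d]=H[a]$ is $S^1\times B^3$. In each, the remaining one of $b,d$ is a generator, and $c$ is trivial in a ball missing it.
\item[(N3)] If $c$ is glued to $\gamma\subset\partial X$, then $X[\gamma]$ embeds topologically in $X\cup N$ rel $X$. (Indeed, $H[a]$ embeds topologically in $N$.)
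\item[(N4)] $N$ is Stein, with $e(c)=1$ and $e(b)=e(d)=0$.
\end{itemize}

We will stack these blocks on $Z$. Since $e(\mu)$ may be very negative in $\partial W$, we insert one more piece first. In $S^1\times B^3$, take a generator $b_1$, and let $c_1$ be the connected sum, in a row, of the doubles of $k$ parallel generators. Then $c_1$ is nullhomologous, becomes trivial when a 2-handle is attached to $b_1$, and has $e(c_1)=2k-1$. Fix $k$ with $e(\mu)+e(c_1)\ge0$, and let $C_1$ be the result of gluing $c_1$ to $\mu\subset\partial Z$. For $j\ge2$, obtain $C_j$ from $C_{j-1}$ by gluing $b_{j-1}$ to the curve $c_j$ of a new block $(N_j;b_j,c_j,d_j)$. Replacing $Z$ by $W$ turns each $C_j$ into a Stein domain, and we give $\partial C_j$ the resulting contact structure.

The plane will come from the standard disk $B^2\subset B^4$. Its exterior is $E=S^1\times B^3$, and $\partial E$ is the union of a solid torus $U\subset\partial B^4$ and a solid torus $B^2\times S^1$ with core $\ell$. In the standard Stein structure on $E$, we draw Legendrian links as fronts in $S^1\times\R$. A closed positive braid is a front without cusps, and its contact framing is the blackboard framing. Fix $\theta\in(0,\frac12]$ and put
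$$f_j=\lceil j\theta\rceil .$$
Draw $\ell$ as a horizontal circle. Below it, in disjoint horizontal strips of $U$, draw the closures $\beta_j$ of the $j$-strand braids $\sigma_1\cdots\sigma_{j-1}$, $j\ge2$. Frame them so that $e(\beta_j)=f_j$. In $\partial B^4$ they are unknots, contained in disjoint 3-balls $O_j$, and $\beta_2$ has framing 0 because $f_2=1$. Fix a sphere $\{\mathrm{pt}\}\times S^2\subset\partial E$ away from the crossings, and call it the {\em gate}.

Form $C_j\natural B^4$, using a fixed ball in $\partial C_1$ and a ball in $U$ that misses the gate and the balls $O_i$. Inductively, let $t_j$ be a Legendrian band sum of $d_j$ with $\beta_j$, so that
$$e(t_j)=f_j+1.$$
We choose the band to miss the gate, $B^2\times S^1$, $b_j$, the earlier curves $t_i$ and the balls $O_i$ with $i\ne j$, and to enter $O_j$ only once. We also choose it to miss the belt sphere dual to $d_j$ in $\partial N_j[b_j]$, which is possible since that sphere does not separate. Define
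$$K_j=(C_j\natural B^4)[t_2,\dots,t_j],\qquad R=\bigcup_j\inter K_j,\qquad P_\theta=\inter B^2\subset R.$$
We regard $Z$ as a subset of $R-P_\theta$ by pushing it slightly inward.

\begin{prop}\label{planes}
The manifold $R$ is diffeomorphic to $\R^4$, and $P_\theta$ is an exotic plane generated by unknots.
\end{prop}

\begin{proof}
First ignore the plane. Sliding each $O_i$ along its band shows that $K_j$ is $C_j$ with 2-handles attached to $d_2,\dots,d_j$, where the framings may have changed except on $d_2$. By (N1), each $N_i$ together with its handle is $S^1\times B^3$ with generator $b_i$. By (N2), $c_2$ becomes trivial. Since $C_1[b_1]=Z[\mu]=B^4$, (G1) shows that $K_2=S^1\times B^3$ with generator $b_2$. Then (G2) shows inductively that $K_j=S^1\times B^3$ with generator $b_j$. This generator is glued to $c_{j+1}$, so it is nullhomologous, hence nullhomotopic, in $K_{j+1}$. Homotopic circles in a 4-manifold are isotopic, so each compact subset of $\inter K_j$ lies in a ball in $\inter K_{j+1}$. Thus $R\approx\R^4$. (This is Freedman's argument for the interior of a Casson handle \cite{F}.)

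Next we claim that for all $j\ge1$,
\begin{equation}\label{cap}
(K_j[b_j],B^2)\ \text{is a standard ball pair.}
\end{equation}
For $j=1$ this holds because $C_1[b_1]=B^4$. By (N2) and (G1), $K_j[b_j]$ is obtained from $K_{j-1}[b_{j-1}]$ by adding a 1-handle and the 2-handle along $t_j$. By our choice of band, these cancel away from $B^2$, which proves the claim.

By (N3), $K_j[b_j]$ embeds topologically in $K_{j+1}$ rel $K_j$. So \eqref{cap} and Proposition~\ref{union} show that $P_\theta$ is topologically standard. Any ball $B\subset R$ lies in some $\inter K_j$, and doubling \eqref{cap} gives an unknotted sphere in $S^4$ that agrees with $P_\theta$ in $B$. So $P_\theta$ is generated by unknots.

Suppose $P_\theta$ were smoothly standard. Then $Z$ would lie inside a standard ball pair $(B,B\cap P_\theta)$, contained in some $\inter K_j$. By the disk theorem, we could compress the pair \eqref{cap} onto this one, fixing $Z$. Repeated use of (N2) and (G1) shows that $Z[\mu]\subset C_j[b_j]$, so $Z[\mu]$ would embed rel $Z$ in the exterior $(C_j\natural E)[t_2,\dots,t_j]$ of $B^2$. But this exterior becomes Stein when $Z$ is replaced by $W$, since each $e(t_i)\ge1$. This contradicts Proposition~\ref{obstruct}.
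\end{proof}

This completes the proof of Theorem~\ref{main}(a).

\subsection{Cyclic covers}
Let $P$ be any plane in $\R^4$. A {\em marking} of $P$ is an embedding $\iota\colon Z\to\R^4-P$ under which $\mu$ has linking number 0 with $P$. Delete a thin open tubular neighborhood of $P$ and take the $q$-fold cyclic cover. It contains $q$ lifts of $Z$, since $\mu$ generates $H_1(Z)$, and its boundary is $\R^2\times S^1$. Let $X_{q,f}$ be the result of attaching a 2-handle along $\{0\}\times S^1$, with framing $f$ relative to the product framing. For $q\ge1$ and $f\ge0$, call $(q,f)$ {\em good} if some lift of $\iota$ extends to an embedding $Z[\mu]\to\inter X_{q,f}$ that misses the other lifts. Set
$$s(P,\iota)=\inf\Bigl\{\frac{f+1}{q}\ \Big|\ (q,f)\text{ is good}\Bigr\}.$$
This depends only on the isotopy class of $\iota$ in $\R^4-P$. Since $Z$ is compact, there are only countably many such classes. Hence the values $s(P,\iota)$ form a {\em countable} set, and this set is an isotopy invariant of $P$.

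\begin{prop}\label{slope}
For the marking given by the construction, $s(P_\theta,\iota)=\theta$.
\end{prop}

\begin{proof}
We first show that $(j,f_j)$ is good for every $j\ge2$. Letting $j\to\infty$ then gives $s\le\theta$. Let $G$ be $C_j$ with the towers $T_r$ removed from $N_2,\dots,N_{j-1}$, leaving copies of $H$. In $N_j[d_j]$ the curve $c_j$ is trivial, so by (G1) it supplies a 2-handle for $b_{j-1}$. That handle makes $c_{j-1}$ trivial, and so on down the stack. Thus $G[d_j]$ contains $Z[\mu]$.

The group $H_1(G)$ is generated by $d_j$, $\mu$ and curves of types $a$ and $b$. Each of these except $d_j$ is glued in $R-P_\theta$ to a nullhomologous curve. The curve $d_j$ is homologous to $\pm\beta_j$, which links the plane $j$ times. So $G$ lifts homeomorphically to the $j$-fold cover, together with $\beta_j$ and the band of $t_j$. The lift of $\beta_j$ is a closed 1-strand braid with framing $-f_j$. In the 4-ball formed by the cover of $E$ and the $f_j$-framed handle, it is therefore a 0-framed unknot, and bounds a framed disk. This disk, the band and the core of the handle on $t_j$ combine to give a framed embedded disk for the lift of $d_j$. After we push $C_j$ slightly inward, the interior of this disk misses all lifts of $C_j$. So $G[d_j]$ embeds in $X_{j,f_j}$, missing the other lifts of $Z$, as required.

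Now suppose $(f+1)/q\le\theta$. We show that $(q,f)$ is not good. A compact subset of $X_{q,f}$ involves only some $K_j$. By Proposition~\ref{obstruct}, it suffices to show that the corresponding compact part of $X_{q,f}$ becomes Stein when all lifts of $Z$ are replaced by $W$.

After this replacement, the cover of $C_j\natural E$ is Stein by (S1). Its boundary contains $q$ cyclically ordered gates. We must attach 2-handles along the following Legendrian link. Each lift of $t_i$ has $e=f_i+1$, and passes through $i$ consecutive gates, counted with multiplicity. The lift of $\ell$ has $e=-f$, and passes once through each gate. Only this last curve violates (S1), and we correct it at the expense of the others.

Near a gate, rotate the slices $\{\mathrm{pt}\}\times B^3$ through one full turn, about an axis with one end on $\ell$ and all other strands gathered near the opposite end. This is a diffeomorphism of the cover. With the appropriate sense of rotation, it lowers the framing of $\ell$ by 1. It also inserts a positive full twist in the other strands, and adds 1 to the framing of each strand relative to the blackboard. A positive braid needs no cusps. So the new link is again Legendrian, with $e(\ell)$ raised by 1, and with $e$ of each other component lowered by the number of its passages through that gate.

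Perform this move at $f+1$ evenly spaced gates, namely those $u\in\Z/q$ for which $\lfloor u(f+1)/q\rfloor>\lfloor(u-1)(f+1)/q\rfloor$. Any $i$ consecutive gates include at most
$$\lceil i(f+1)/q\rceil\le\lceil i\theta\rceil=f_i$$
of these. Now every component has $e\ge1$, and (S1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By Proposition~\ref{slope}, each isotopy class of planes contains $P_\theta$ for only countably many $\theta$. A given annulus extends to only countably many planes up to isotopy, since the added disk is compact. So the annuli of the planes $P_\theta$ represent uncountably many isotopy classes, all of them topologically standard. Discard the smoothly standard class if it occurs, and choose one $\theta$ for each of the others. Proposition~\ref{planes} supplies the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
In the proof of Proposition~\ref{bounds}(a), we can undo the clasp of $Q$ by blowing up a circle $\gamma$ around the twisted band of its genus-1 surface. Since $Q$ is the untwisted double of an unknot in $\partial(D^2\times D^2)$, that surface compresses to a disk missing $\gamma$. So $\gamma$ is split from $Q$, and the resulting embedded sphere is unknotted. Let $P'$ be whichever of $P_\pm$ requires framing $-1$ on $\gamma$. Then every pair $(B,B\cap P')$ embeds in $(\CPb,\text{unknot})$.

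Given $n\in\Z^{\ge0}\cup\{\infty\}$, let $P$ be the end sum of $P_\theta$ with $n$ copies of $P'$, marked in the slab of $P_\theta$. The argument of Section~\ref{Sums}, using an unknotted closure for $P_\theta$, gives $g^\infty(P)=n$. The pairs $(j,f_j)$ are still good, since $(\R^4,P_\theta)$ is the interior of its slab. The connected sum construction of that section also embeds each $(B,B\cap P)$, rel $Z$, in a blowup of $(\R^4,P_\theta)$ at finitely many points off the plane. Since Proposition~\ref{obstruct} allows blowups, no pair with $(f+1)/q\le\theta$ is good. Thus $s(P,\iota)=\theta$, and varying $\theta$ gives uncountably many isotopy classes.
\end{proof}

\section{Open questions}\label{Questions}

We have not reproved the further results of \cite{G} on the partial ordering of planes, on annuli of nonzero kinkiness, or on level diagrams. Our construction also leaves two natural questions. The number $\theta$ is recovered only from a marked plane, so we ask:

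\begin{ques}
Are the planes $P_\theta$ pairwise nonisotopic?
\end{ques}

The proof of Corollary~\ref{all} tolerates blowups of only one sign. With its mirror image, it gives uncountable families for exactly those values of $\kappa^\infty$ that have a vanishing entry.

\begin{ques}
Can the adjunction inequality alone distinguish uncountably many exotic planes with $\kappa^\infty=(1,1)$?
\end{ques}

\end{document}
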